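\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}

\title{Convergence and Sharp Welfare Guarantees\\ for Q-Learning in Cheap Talk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the model of Calvano, Possnig and Tolvanen (2026), in which a Q-learning sender advises a best-responding receiver about one of $K$ states. Their welfare guarantee for aligned preferences covers only runs that converge. We prove that the learner converges almost surely if its step at the $n$th visit to a state--message pair is $c/n$, with $c$ at most a quarter of the temperature. We determine exactly which partitions are learned at low temperature, and find the worst case for every $K$. It retains at least a share $1-1/K$ of the surplus, with equality for infinitely many $K$. This corrects the earlier characterization, which understates the worst-case loss by a factor tending to two. With no restriction on the ratio of temperature to exploration, the sharp loss is asymptotically $5/(4K)$. With a bias $b$, convergent runs lose at most $4b+O(1/K)$, and this too is attained.
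\end{abstract}

\section{Introduction}

Consider an advisor who leaves its recommendations to a learning algorithm. The algorithm sees the state, tries a message, and records how well the resulting decision served it. The decision maker understands how the advice is currently produced and responds optimally. The two have agreed on no language in advance.

\medskip
\noindent\textit{Does their language ever settle down? Which languages can it settle on? And how much is lost in the worst case?}
\medskip

A platform that suggests prices to its sellers needs all three answers. A guarantee about settled behavior is of little use if the advice keeps changing, and the guarantee is only as reliable as the list of outcomes from which it was computed.

\citet{CPT}, henceforth CPT, introduced a model for these questions by placing a softmax Q-learner in the game of \citet{CS} with $K$ equally spaced states. Their main result concerns aligned preferences. It says that \emph{if} the policy converges, the share of surplus lost is $O(1/K)$. They compute the worst case from a characterization of the limits in which adjacent pools of states differ in size by at most one. We strengthen this result in three ways.

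First, we prove convergence. Suppose that the step at the $n$th visit to a state--message pair is $c/n$, where $c\le\tau/4$ and $\tau$ is the limiting temperature. Then the policy converges almost surely, from any initial condition and for any positive exploration rate. These steps satisfy CPT's assumptions, and for them the welfare guarantee becomes unconditional.

Second, we find the exact worst case. CPT's characterization omits some limits, because exploration breaks the sender's ties in a systematic direction. Moving away from the prior mean, pools can grow by \emph{two} states at a time. We give the complete list and minimize welfare over it for every $K$, odd or even. The loss is at most $1/K$, and equals $1/K$ for $K=7,17,31,\dots$. CPT's order of magnitude is therefore right, but their worst case loses only about $1/(2K)$ and is not a valid bound.

Third, we extend the guarantee. CPT require the temperature to be small relative to the square of the exploration rate. Without that requirement the sharp loss is asymptotically $5/(4K)$. For a sender with bias $b$, convergent runs lose at most $4b+O(1/K)$. We show that biased senders can converge, contrary to CPT's Theorem 4, and that they can attain this loss.

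Our convergence theorem has a limitation: its steps eventually become very small. For the other step rules that we consider, we prove the same sharp bounds on the event of convergence, but we do not prove that this event has probability one.

\section{Related Literature}

CPT is the closest work. We take from it the model, the welfare measure, and the plan of bounding welfare through the stability of rest points. The observations that duplicate messages destabilize a pool and that unused messages induce the prior mean are also theirs. \citet{CF} simulate cheap talk between two learning algorithms and find convergence to informative equilibria, including under bias. \citet{HST} analyze urn-based reinforcement in common-interest signaling games. On the static side, \citet{Frug} studies equilibria on a finite grid, and uniform exploration acts on beliefs like the transmission noise of \citet{BBK}. The restriction that drives our result with bias resembles the ``no incentive to separate'' condition of \citet{CKS}.

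Our convergence proof builds on work on payoff-based learning \citep{LC,CMS}. A potential plus an entropy term is a standard Lyapunov function for logit dynamics \citep{HS}. With quadratic loss it corresponds to the free energy of deterministic annealing, where the splitting of duplicate clusters is also well known \citep{Rose}. That function need not be monotone under Q-learning, since actions are updated at different speeds. Such asynchrony can even sustain non-equilibrium play \citep{BM}. \citet{LC} remove it by dividing each step by the probability of the action. \citet{Borkar} shows that steps based on visit counts tend to equalize speeds. \citet{Bravo} studies such steps in games by adding empirical frequencies to the state, as we do, and proves almost sure convergence at high temperatures. Our additional ingredient is a relative-entropy term that restores monotonicity at every temperature.

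The remaining tools come from stochastic approximation \citep{B99}. The use of the \L ojasiewicz inequality to obtain a single limit follows \citet{Tadic} and \citet{B16}. Avoidance of unstable points goes back to \citet{Pem} and \citet{BD}, and the neighborhood version that we need is stated in \citet{B16}. Since \citet{RT} report gaps in the original proof under second moments, we include a proof for our setting.

\section{The Model}

The state $X$ is uniform on $K\ge2$ equally spaced points running from $-1/2$ to $1/2$. This is CPT's grid, shifted to have mean zero. There are $K$ messages. If the receiver takes action $y$ in state $x$, she obtains $-(x-y)^2$ and the sender obtains $-(x+b-y)^2$, where $b\ge0$ is the bias. A policy $\mu$ sends message $m$ in state $x$ with probability $\mu(x,m)$. Its welfare is the share of the surplus from full revelation that it realizes,
\[
U(\mu)=1-\frac{\E\big[(X-\E[X\mid m,\mu])^2\big]}{\operatorname{Var}X}.
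\]
This function is continuous in $\mu$. Distances between policies are in the supremum norm.

\subsection{Algorithmic Cheap Talk}

The sender keeps an array of payoff estimates $Q(x,m)$. At temperature $\tau>0$ and exploration rate $\eps\in(0,1)$, it draws messages from $\bar\mu$, where
\[
\mu(x,m)=\frac{e^{Q(x,m)/\tau}}{\sum_{m'}e^{Q(x,m')/\tau}},
\qquad
\bar\mu(x,m)=(1-\eps)\mu(x,m)+\frac{\eps}{K}.
\]
The receiver best responds to $\bar\mu$. After message $m$ she therefore plays
\begin{equation}\label{eq:y}
y_m=\frac{\sum_x\mu(x,m)\,x}{s_m+\kappa},
\qquad s_m=\sum_x\mu(x,m),\qquad \kappa=\frac{\eps}{1-\eps}.
\end{equation}
Let $u(Q)$ be the resulting array of payoffs $u(x,m)=-(x+b-y_m)^2$.

The initial array $Q_0$ is arbitrary. At date $t$, the array $Q_t$ and the parameters $\tau_t,\eps_t$ determine $\mu_t$, $\bar\mu_t$ and $u_t$. A fresh state $x_t$ is drawn, and then a message $m_t$ from $\bar\mu_t(x_t,\cdot)$. Only the visited entry changes:
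\[
Q_{t+1}(x_t,m_t)=(1-a_t)\,Q_t(x_t,m_t)+a_t\big(u_t(x_t,m_t)+\eta_t\big).
\]
The shocks $\eta_t$ are i.i.d., with mean zero and finite positive variance, and $\eta_t$ is independent of the past and of $(x_t,m_t)$.

\begin{assumption}\label{as}
The steps $a_t$ lie in $(0,1]$ and follow one of two rules.
\begin{itemize}
\item[(C)] \emph{Calendar steps:} $a_t=\gamma_t$ is deterministic, $\sum\gamma_t=\infty$ and $\sum\gamma_t^2<\infty$.
\item[(H)] \emph{Harmonic steps:} $a_t=\alpha_n$ at the $n$th visit to $(x_t,m_t)$, where $\alpha_n=c/n$ for some $c>0$ and all large $n$. In this case we put $\gamma_t=1/t$.
\end{itemize}
Moreover, $\tau_t\downarrow\tau>0$ and $\eps_t\downarrow\eps>0$, with $(\tau_t-\tau)+(\eps_t-\eps)=O(\gamma_t)$.
\end{assumption}

CPT index steps by date in their main text and by visits in their appendix. The rate condition on $\tau_t$ and $\eps_t$ is ours. It holds, for example, if they are eventually constant.

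We say that a statement holds \emph{for small parameters} if there is $\delta>0$ such that it holds whenever $\tau,\eps\le\delta$. It holds \emph{for cold parameters} if there is $\delta>0$ such that it holds whenever $\eps\le\delta$ and $\tau\le\delta\eps^2$. The second regime is that of CPT's Assumption Q. The number $\delta$ depends only on $K$, $b$ and the tolerance $\zeta$ in the statement.

\section{Preliminary results}

Let $\mathcal C$ be the event that $\mu_t$ converges, and write $\mu_\infty$ for the limit. Our first theorem gives conditions under which this event is certain.

\begin{theorem}\label{thm:conv}
Let $b=0$, and let the steps be harmonic with $c\le\tau/4$. For every $K$, $\tau>0$, $\eps\in(0,1)$ and $Q_0$, the sequence $Q_t$ converges almost surely. In particular, $\mathbb P(\mathcal C)=1$.
\end{theorem}

With harmonic steps, an estimate moves at a speed proportional to the ratio of its current probability of being visited to its past frequency of visits. If all these ratios were one, welfare plus a multiple of entropy would rise. The ratios depart from one only because the policy has recently changed. We measure this departure by the relative entropy of current play with respect to past play. When $c\le\tau/4$, the decay of that relative entropy more than pays for the harm done by unequal speeds.

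To describe the limits, call $Q$ a \emph{rest point} if $Q=u(Q)$. At a rest point define the $K^2\times K^2$ matrix
\[
J=\operatorname{diag}(d)\,\big(u'(Q)-I\big),
\qquad d=\bar\mu\ \text{ under (C)},\qquad d\equiv1\ \text{ under (H)}.
\]

\begin{proposition}\label{prop}
Let $b\ge0$.
\begin{enumerate}
\item Almost surely on $\mathcal C$, $Q_t$ converges to a rest point at which $J$ has no eigenvalue with positive real part.
\item Let $Q$ be a rest point at which all eigenvalues of $J$ have negative real part. If the shocks have full support on $\mathbb R$, then $\mathbb P(Q_t\to Q)>0$.
\end{enumerate}
\end{proposition}

Call a policy $\mu$ \emph{learnable within $\zeta$} if $\mathbb P(\mathcal C,\ \|\mu_\infty-\mu\|<\zeta)>0$ for every $Q_0$, every step rule in Assumption~\ref{as}, and every shock distribution with full support. Full support is used only to show that our bounds are attained.

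\section{No Bias}

Let $b=0$. We first describe the languages that can emerge.

\begin{definition}[Interval policy]
An interval policy partitions the states into \emph{pools} of consecutive states. Different pools use disjoint sets of messages, and each pool with at least two states uses a single message.
\end{definition}

A uniform distribution on $n$ consecutive integers has variance $(n^2-1)/12$. An interval policy with pools $P$ therefore has
\begin{equation}\label{eq:U}
1-U(\mu)=\frac{\sum_P(|P|^3-|P|)}{K^3-K}.
\end{equation}
Put $n_0=1$ if $K$ is odd and $n_0=0$ if $K$ is even.

\begin{definition}[Ladder]
A partition into pools is a \emph{ladder} if the following conditions hold. For odd $K$, the state $0$ is a pool by itself. No pool contains states of both signs. On each side of $0$, the pool sizes $n_1,n_2,\dots$, listed outward, satisfy
\[
-1\le n_i-n_{i-1}\le 2\qquad(i\ge1).
\]
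A \emph{ladder policy} is an interval policy whose pools form a ladder and in which no state other than $0$ randomizes.
\end{definition}

To see why the two bounds differ, take $K=7$ and label the states $-3,\dots,3$. Consider the pools $\{-3,-2,-1\}$, $\{0\}$ and $\{1,2,3\}$. Without exploration, state $1$ is indifferent between its own action $2$ and the action $0$. With exploration, \eqref{eq:y} lowers its own action to $6/(3+\kappa)$, and it strictly prefers to stay. The advantage is of order $\eps$, which is large relative to a cold temperature. If the larger of two pools is on the inner side, the same pull toward the prior breaks the tie the other way, and the boundary state leaves.

\begin{theorem}\label{thm:ladder}
Let $b=0$ and $\zeta>0$. For cold parameters:
\begin{enumerate}
\item Almost surely on $\mathcal C$, $\mu_\infty$ is within $\zeta$ of a ladder policy.
\item Every ladder is the partition of a ladder policy that is learnable within $\zeta$.
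\end{enumerate}
\end{theorem}

The seven-state example contradicts CPT's Theorem 2, according to which adjacent pools differ by at most one state. Their Lemma 3 overlooks the solution of the boundary state's logit equation in which that state stays in the larger pool with probability close to one.

The worst ladder can be built from the outside in. Define
\[
\ell(R)=\Big\lfloor\sqrt{4R+3n_0+1}\Big\rfloor-1 .
\]
Start with the $R=\lfloor K/2\rfloor$ positive states. Pool the outermost $\ell(R)$ of them, and repeat with the remaining states until none is left. Call the resulting sizes $p_1,p_2,\dots$, use the same sizes for the negative states, and put
\[
\underline U_K=1-\frac{2\sum_j(p_j^3-p_j)}{K^3-K}.
\]
The following is our main result.

\begin{theorem}\label{thm:main}
Let $b=0$, $K\ge2$ and $\zeta>0$. For cold parameters and every $Q_0$:
\begin{enumerate}
\item With harmonic steps and $c\le\tau/4$, almost surely $\mu_t$ converges and
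\[
U(\mu_\infty)\ge\underline U_K-\zeta .
\]
With any other steps in Assumption~\ref{as}, this inequality holds almost surely on $\mathcal C$.
\item A policy with welfare exactly $\underline U_K$ is learnable within $\zeta$.
\item For odd $K$, $\underline U_K\ge1-1/K$, with equality exactly when $K=2j^2-1$ for an integer $j$. For even $K$, $\underline U_K\ge1-1/(K+1)$, with equality exactly when $K=2j(j+1)$. Moreover, $K(1-\underline U_K)\to1$ as $K\to\infty$.
\end{enumerate}
\end{theorem}

For $K=21$, the worst ladder has pool sizes $5,3,2,1,2,3,5$. Hence $\underline U_{21}=149/154\approx0.968$, whereas CPT report $0.980$. This does not conflict with their simulations, which use $\tau/\eps^2=100$ and a constant step.

\section{Positive Bias}

The guarantee for convergent runs extends to every bias.

\begin{theorem}\label{thm:bias}
Let $\zeta>0$.
\begin{enumerate}
\item Let $b>0$. For small parameters, almost surely on $\mathcal C$,
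\[
U(\mu_\infty)\ge1-4b-\frac{38}{K-1}-\zeta .
\]
\item Let $g\ge3$ and $N\ge2$ be integers, $K=N+gN(N-1)/2$ and $b=g/(4(K-1))$. For cold parameters, an interval policy with pool sizes $1,1+g,\dots,1+(N-1)g$, from left to right, is learnable within $\zeta$. It is an equilibrium of the game without exploration, and its welfare is $1-4b\,(K-1)/(K+1)$.
\end{enumerate}
\end{theorem}

The best equilibrium of the continuous game loses a share $4b+O(b^2)$ of the surplus. To first order in $b$, and up to the effect of the grid, a learner that settles down thus does at least as well. The reason is that all $K$ messages must be accommodated. If every pool were wide, the spare messages could only duplicate those of wide pools, and duplicates split.

In part (2), the lowest state absorbs the spare messages. When it uses one of them less often, exploration pulls the associated action further up toward the prior. A sender with an upward bias likes this change and returns to the message, so the mixture corrects itself. CPT's Theorem 4 asserts that no equilibrium is learned when $b>1/(2(K-1))$. Part (2) gives counterexamples, the smallest having $K=5$ and $b=3/16$. Their proof takes every state to be pooled with another, which need not hold for the lowest state. We make no claim about the cycling runs that they simulate.

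\section{Robustness to the temperature}

Return to $b=0$. Outside the cold regime, a state far from the prior can absorb the spare messages even without a bias. Communication then need not be precise near the center. The guarantee nevertheless survives, with a different constant.

\begin{theorem}\label{thm:warm}
There is an absolute constant $C$ such that the following hold when $b=0$.
\begin{enumerate}
\item For every $K$ and for small parameters, almost surely on $\mathcal C$,
\[
U(\mu_\infty)\ge1-\frac{5}{4K}-CK^{-3/2}.
\]
\item For every large $K$ there is a policy with welfare at most $1-\frac5{4K}+CK^{-3/2}$ which, for each $\zeta>0$, is learnable within $\zeta$ when $\tau=\eps^{3/2}$ and $\eps$ is small enough.
\end{enumerate}
\end{theorem}

By Theorem~\ref{thm:conv}, part (1) is again unconditional for harmonic steps with $c\le\tau/4$.

\section{Conclusion}

With aligned preferences and slow harmonic steps, a Q-learning advisor almost surely settles on a language. In the cold regime that language is a ladder, and it loses at most a share $1/K$ of the surplus as temperature and exploration vanish. Exploration determines the exact worst case, because it decides which ties hold and where spare messages can be kept.

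Two questions remain open. The first is whether the learner converges almost surely with calendar steps, or with harmonic steps when $c$ is large relative to $\tau$. Our Lyapunov argument does not cover these cases. The second is whether the bound in Theorem~\ref{thm:bias} also holds for runs that cycle.

\appendix
\section{Proofs}

Products, ratios and functions of arrays are taken entrywise, and $r=u(Q)-Q$. We write $\E_t$ for expectation given the history before date $t$. The symbols $C,c_1,c_2,\dots$ denote positive constants whose values may change between arguments.

\subsection{Proof of Proposition~\ref{prop}}

\textbf{The mean dynamics.} Each pair $(x,m)$ is visited with conditional probability at least $\eps/K^2$. Almost surely, the steps applied to it therefore have an infinite sum and a finite sum of squares. Fix a pair, and read $a_t$ as zero when it is not visited. The martingale $S_t=\sum_{k<t}a_k\eta_k$ converges, and $q_t=Q_t(x,m)+S_\infty-S_t$ satisfies
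\[
q_{t+1}=(1-a_t)q_t+a_t\big(u_t(x,m)+S_\infty-S_t\big).
\]
Hence, entrywise,
\begin{equation}\label{eq:avg}
\liminf u_t\le\liminf Q_t\le\limsup Q_t\le\limsup u_t .
\end{equation}

Under (C), put $Z_t=Q_t$ and $G(Q)=\bar\mu r/K$. Under (H), let $f_t(x,m)$ be $K/t$ times the number of visits to $(x,m)$ before date $t$, and put
\[
Z_t=(Q_t,f_t),\qquad D=\bar\mu/f,\qquad G(Q,f)=(cDr,\ \bar\mu-f).
\]
The martingale law of large numbers gives $f_t-t^{-1}\sum_{k<t}\bar\mu_k\to0$, so $\liminf f_t\ge\eps/K$. Under either rule, $Z_t$ thus eventually stays in a fixed compact set on which $G$ is analytic. On such a set, for large $t$,
\begin{equation}\label{eq:SA}
Z_{t+1}=Z_t+\gamma_t\big(G(Z_t)+\xi_{t+1}\big)+\rho_t,\qquad
\E_t\xi_{t+1}=0,\quad \E_t|\xi_{t+1}|^2\le C,\quad |\rho_t|\le C\gamma_t^2 .
\end{equation}
For (H), this follows because the step at a visit is $cK/(tf_t+K)$, and $f_{t+1}-f_t=(K\mathbf 1_{\rm visit}-f_t)/(t+1)$. Replacing $\tau_t,\eps_t$ by their limits contributes only to $\rho_t$.

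On $\mathcal C$ the payoffs $u_t$ converge. By \eqref{eq:avg}, $Q_t$ then converges to a rest point, and $Z_t$ converges to a zero of $G$. At a zero, $G'=J/K$ under (C). Under (H), since $r=0$, the matrix $G'$ is block triangular with diagonal blocks $cJ$ and $-I$, and the $f$-directions are eigenvectors with eigenvalue $-1$.

\medskip\noindent\textbf{Part (1).} Let $z^*$ be a zero of $G$ at which $G'$ has an eigenvalue with positive real part. We find a neighborhood $\mathcal N$ in which, almost surely, $Z_t$ does not remain forever. This suffices, because countably many such neighborhoods cover all these zeros.

Let $E^u$ be the unstable subspace of $G'(z^*)$ and $\Pi$ the spectral projection onto it. The center-stable manifold theorem \citep{Kelley} provides a locally invariant $C^3$ graph over $\ker\Pi$, passing through $z^*$ and tangent there to $\ker\Pi$. Let $\phi(z)\in E^u$ be the displacement of $z$ from this graph. Extend $\phi$ from a neighborhood of $z^*$ to the whole space with bounded first and second derivatives. We have $\phi'(z^*)=\Pi$. By invariance, $\phi'G$ vanishes on the graph. Near $z^*$, therefore, $\phi'G=A\phi$ for a continuous matrix function $A$ with $A(z^*)=G'(z^*)|_{E^u}$. Choose an inner product on $E^u$, a number $\lambda>0$ and a small $\mathcal N$ such that $\langle A(z)v,v\rangle\ge\lambda|v|^2$ on $\mathcal N$.

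Put $Y_k=\phi(Z_k)$, $Y'_k=(I+\gamma_kA(Z_k))Y_k$ and $\xi'_{k+1}=\phi'(Z_k)\xi_{k+1}$. For large $k$ with $Z_k\in\mathcal N$, Taylor's formula gives
\[
Y_{k+1}=Y'_k+\gamma_k\xi'_{k+1}+\rho'_{k+1},\qquad
\E_k|\rho'_{k+1}|\le C\gamma_k^2,\qquad
(1+\lambda\gamma_k)|Y_k|\le|Y_k'|\le2|Y_k| .
\]
The projection $\Pi$ is nonzero on some coordinate direction $Q(x,m)$. When that pair is visited, $\xi'_{k+1}=v+\eta_kw$, where $v,w$ are determined by the past and $|w|$ is bounded below if $\mathcal N$ is small. For an independent copy $\tilde\eta$ of $\eta$, we have $\E|v+\eta w|\ge\frac12|w|\,\E|\eta-\tilde\eta|$. Thus $\E_k|\xi'_{k+1}|$ is bounded below. So is $\E_k\min(|\xi'_{k+1}|^2,|\xi'_{k+1}|)$, since $\min(z^2,z)\ge\delta z-\delta^2$ for $z\ge0$ and $0<\delta\le1$.

Condition on the history up to a large date $t$ with $Z_t\in\mathcal N$, and stop the process when it leaves $\mathcal N$. Let $\mathcal E$ be the event that it never leaves, and let $p$ be its conditional probability. Define
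\[
\sigma^2=\sum_{k\ge t}\gamma_k^2,\qquad h(y)=\sqrt{\sigma^2+|y|^2},\qquad
e_k=\E_kh(Y'_k+\gamma_k\xi'_{k+1})-h(Y_k).
\]
Since $h$ is $1$-Lipschitz, for $t\le k\le l$ up to the exit time we have
\[
h(Y_l)-h(Y_k)\ge\sum_{j=k}^{l-1}e_j+M_l-M_k-R .
\]
Here $M$ is a martingale with $M_t=0$ and $\E\sup_kM_k^2\le C\sigma^2$, and $R=\sum_j|\rho'_{j+1}|$ satisfies $\E R\le C\sigma^2$. Convexity gives $e_k\ge\lambda\gamma_k|Y_k|^2/h(Y_k)$. On $\mathcal E$, the sequence $h(Y_l)$ is bounded, so $\sum e_k<\infty$ and $\liminf|Y_l|=0$. Letting $l\to\infty$ along a subsequence with $Y_l\to0$, we obtain
\begin{equation}\label{eq:trap}
h(Y_k)+\sum_{j\ge k}e_j\le\sigma+M_k-M_\infty+R\qquad\text{on }\mathcal E .
\end{equation}
By Markov's inequality there is a constant $\Lambda$ such that, with probability at least $p-1/4$, the event $\mathcal E$ occurs and $|Y_k|\le\Lambda\sigma$ for all $k\ge t$. For $|y|\le2\Lambda\sigma$,
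\[
h(y+w)-h(y)-h'(y)w\ge c_1\min(|w|^2/\sigma,|w|),
\]
where $c_1$ depends only on $\Lambda$, by scaling. Since $\gamma_k\le\sigma$, on the event just described we have $e_k\ge c_2\gamma_k^2/\sigma$, and hence $\sum e_k\ge c_2\sigma$. Take $k=t$ in \eqref{eq:trap}, use $h\ge\sigma$, and integrate over $\mathcal E$. As $\E M_\infty=0$, this yields
\[
c_2\sigma(p-\tfrac14)\le\E R+\E[M_\infty\mathbf 1_{\mathcal E^c}]\le C\sigma^2+C\sigma\sqrt{1-p}.
\]
Since $\sigma\to0$, the probability $p$ is bounded away from $1$, uniformly for large $t$. By L\'evy's zero--one law, staying in $\mathcal N$ from any given date onward has probability zero.

\medskip\noindent\textbf{Part (2).} Let $z^*$ be the corresponding zero of $G$. There are a positive definite quadratic function $V$ of $z-z^*$ and numbers $\lambda,\delta>0$ such that $\nabla V\cdot G\le-\lambda V$ on $\{V<\delta\}$. On that set, \eqref{eq:SA} gives
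\[
\E_tV(Z_{t+1})\le(1-\lambda\gamma_t)V(Z_t)+C\gamma_t^2 .
\]
Thus $V(Z_t)+C\sum_{k\ge t}\gamma_k^2$, stopped at exit, is a nonnegative supermartingale. If $V(Z_t)<\delta/2$ at a sufficiently late date, the maximal inequality gives a positive probability of never leaving. On that event $V(Z_k)$ converges and $\sum\gamma_kV(Z_k)<\infty$, so $Z_k\to z^*$.

It remains to reach $\{V<\delta/2\}$ at a late date. Every finite sequence of state--message pairs has positive probability. Choose a long one whose frequencies are close to $\bar\mu/K$. By full support, the shock at the last visit to each pair places its estimate near the target with positive probability. \qed

\subsection{Proof of Theorem~\ref{thm:conv}}

\textbf{Step 1: the speeds are bounded.} Since $\sum k^{-4/3}<\infty$, the series $\sum k^{-2/3}\xi_{k+1}$ converges almost surely. Summation by parts gives $\sum_{k\ge t}\xi_{k+1}/k=O(t^{-1/3})$. From now on we work on a fixed sample path, on which constants may depend. The sequence $\tilde Z_t=Z_t+\sum_{k\ge t}\xi_{k+1}/k$ has the same compact set $\Omega$ of limit points as $Z_t$, and
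\begin{equation}\label{eq:euler}
\tilde Z_{t+1}=\tilde Z_t+t^{-1}\big(G(\tilde Z_t)+O(t^{-1/3})\big).
\end{equation}
The limit set of such a sequence is invariant: through each of its points passes a solution of $\dot Z=G(Z)$ that stays in the set for all positive and negative times \citep[Proposition 4.1 and Theorem 5.7]{B99}. Dots will denote derivatives along this equation. We have
\begin{equation}\label{eq:mudot}
\dot\mu(x,m)=\frac{\mu(x,m)}{\tau}\Big(\dot Q(x,m)-\sum_{m'}\mu(x,m')\dot Q(x,m')\Big),\qquad \dot f=f(D-1).
\end{equation}

Payoffs lie in $[-1,0]$. By \eqref{eq:avg}, all entries of $r$ therefore lie in $[-1,1]$ on $\Omega$. Let $\bar D$ be the largest value of any entry of $D$ on $\Omega$. Where it is attained, that entry has derivative zero, by invariance. Since $(1-\eps)\mu\le\bar\mu$ and $\dot Q=cDr$, equation \eqref{eq:mudot} gives at that point
\[
0=\frac{d}{dt}\log D\le\frac{2c}{\tau}\bar D-(\bar D-1)\le1-\frac{\bar D}2 .
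\]
Hence $\bar D\le2$. Fix a compact neighborhood $\mathcal N$ of $\Omega$ on which $f>0$ and $Dr^2\le9/4$ entrywise.

\medskip\noindent\textbf{Step 2: a Lyapunov function.} Define
\[
F=\sum_m\frac{\big(\sum_x\mu(x,m)x\big)^2}{s_m+\kappa}-\tau\sum_{x,m}\mu\log\mu,
\qquad
E=\sum_{x,m}\big(\bar\mu\log D-\bar\mu+f\big).
\]
For arrays $v,w$, consider the positive semidefinite form
\[
\langle v,w\rangle=(1-\eps)\sum_x\operatorname{Cov}_{m\sim\mu(x,\cdot)}\big(v(x,m),w(x,m)\big),
\]
and put $V=\langle r,r\rangle$ and $\chi=\sum_{x,m}f(D-1)^2$.

The derivative of the first sum in $F$ with respect to $\mu(x,m)$ is $2xy_m-y_m^2=u(x,m)+x^2$. Also, $\tau\log\mu(x,m)-Q(x,m)$ does not depend on $m$. The partial derivatives of $E$ with respect to $\bar\mu$ and $f$ are $\log D$ and $1-D$. By \eqref{eq:mudot},
\[
(1-\eps)\dot F=\frac c\tau\langle r,Dr\rangle,\qquad \dot E=\frac c\tau\langle\log D,Dr\rangle-\chi .
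\]
Every array $v$ satisfies $\langle v,v\rangle\le\sum\bar\mu v^2=\sum fDv^2$. The inequalities $D(\log D)^2\le(D-1)^2$ and $Dr^2\le9/4$ therefore give
\[
\langle\log D,\log D\rangle\le\chi,\qquad \langle(D-1)r,(D-1)r\rangle\le\tfrac94\chi .
\]
Let $W_0=(1-\eps)F-E$. By Cauchy--Schwarz and $1\ge4c/\tau$, on $\mathcal N$ we have
\begin{align*}
\dot W_0&=\frac c\tau\big\langle r-\log D,\ r+(D-1)r\big\rangle+\chi\\
&\ge\frac c\tau\Big(V-\tfrac52\sqrt{V\chi}-\tfrac32\chi+4\chi\Big)\ \ge\ c_1(V+\chi).
\end{align*}
The last step holds because $(5/2)^2<4\cdot(5/2)$.

The quantity $V$ does not control the row averages $\bar r(x)=K^{-1}\sum_mr(x,m)$, so we add one more term. On $\mathcal N$ we have $|r-\bar r|^2\le CV$ and $|D-1|^2\le C\chi$. Adding a constant to a row of $Q$ leaves $u$ unchanged, so $u'(Q)r=u'(Q)(r-\bar r)$. From $\dot r=(u'(Q)-I)\,cDr$ we get $\dot{\bar r}=-c\bar r+O(\sqrt{V+\chi})$. It follows that
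\[
-\frac d{dt}|\bar r|^2\ge c|\bar r|^2-C(V+\chi).
\]
Put $W=W_0-\delta|\bar r|^2$ with $\delta>0$ small. On $\mathcal N$, $|G|^2$ is comparable to $|r|^2+|D-1|^2$. The derivatives computed above also show that $|\nabla W|\le C(|r|+|D-1|)$. Thus $W$ is analytic and satisfies
\begin{equation}\label{eq:angle}
\nabla W\cdot G\ge c_2|G|^2,\qquad|\nabla W|\le C|G|\qquad\text{on }\mathcal N.
\end{equation}

\medskip\noindent\textbf{Step 3: the path has finite length.} Let $v_t=|G(\tilde Z_t)|+t^{-1/3}$. By \eqref{eq:euler}, \eqref{eq:angle} and Taylor's formula, for large $t$,
\[
W(\tilde Z_{t+1})-W(\tilde Z_t)\ge t^{-1}\Big(\frac{c_2}2|G(\tilde Z_t)|^2-Ct^{-2/3}\Big).
\]
For a large constant $C'$, the bounded sequence $W(\tilde Z_t)-C't^{-2/3}$ therefore has increments at least $c_3v_t^2/t$. Let $W^*$ be its limit, so that $W=W^*$ on $\Omega$. Put $\Delta_t=W^*-W(\tilde Z_t)+C't^{-2/3}>0$.

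The inequality of \citet{Loj} states that, near any point $z$, a real analytic function satisfies $|W-W(z)|^\theta\le C|\nabla W|$ for some $\theta\in[1/2,1)$. By compactness, $|W-W^*|^\theta\le C|\nabla W|$ holds near $\Omega$ with a single $\theta$. Hence $\Delta_t^\theta\le Cv_t$ for large $t$. By concavity,
\[
\Delta_t^{1-\theta}-\Delta_{t+1}^{1-\theta}\ge(1-\theta)\Delta_t^{-\theta}(\Delta_t-\Delta_{t+1})\ge c_4v_t/t .
\]
So $\sum v_t/t<\infty$. By \eqref{eq:euler}, $\tilde Z_t$ converges, and hence so does $Z_t$. \qed

\subsection{Proof of Theorem~\ref{thm:ladder}}

From here on we measure states and actions in grid steps, so that adjacent states are one unit apart and the bias is $\beta=b(K-1)$. This multiplies payoffs, estimates and $\tau$ by $(K-1)^2$, and leaves policies and $J$ unchanged. Constants in estimates involving $\tau$ and $\eps$ may depend on $K$ and $b$.

Take a sequence of parameters $\tau,\eps\to0$, together with rest points at which $J$ has no eigenvalue with positive real part. Pass to a subsequence along which the step rule is always (C) or always (H), and $(\mu,y)\to(\mu^*,y^*)$. We call $(\mu^*,y^*)$ a \emph{limit configuration}. By Proposition~\ref{prop}(1) and compactness, it suffices to prove our restrictions on $\mu_\infty$ for limit configurations.

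At a rest point, $\mu$ is the softmax of the true payoffs. Hence $\mu^*(x,m)>0$ only if $y_m^*$ is nearest to $x+\beta$ among all $K$ limit actions. Call $m$ \emph{used} if $s_m^*>0$. In that case $y^*_m$ is the conditional mean of the state under $\mu^*$. From \eqref{eq:y},
\begin{equation}\label{eq:du}
\frac{\partial u(x,m)}{\partial\mu(x',m)}=\frac{2(x+\beta-y_m)(x'-y_m)}{s_m+\kappa},
\end{equation}
and $u(x,m)$ does not depend on the other columns of $\mu$. The inequality $\operatorname{tr}J\le0$ therefore implies
\begin{equation}\label{eq:trace}
\sum_{x,m}d(x,m)\,\mu(x,m)\big(1-\mu(x,m)\big)\,\frac{2(x+\beta-y_m)(x-y_m)}{s_m+\kappa}\le K^2\tau .
\end{equation}
If $\beta=0$, all terms are nonnegative. Since $d\ge(1-\eps)\mu$, we then have
\begin{equation}\label{eq:key}
\mu(x,m)\sqrt{1-\mu(x,m)}\;|x-y_m|\le C\sqrt\tau\qquad\text{for all }x,m .
\end{equation}

The \emph{boundary} between two adjacent pools is the midpoint of the gap between them. The next lemma needs no relation between $\tau$ and $\eps$.

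\begin{lemma}\label{lem:structure}
Let $b=0$. Every limit configuration has the following properties.
\begin{enumerate}
\item[(a)] The policy $\mu^*$ is an interval policy. If a pool $P$ with $|P|\ge2$ uses $m$, then $y^*_{m'}\notin[\min P,\max P]$ for all $m'\ne m$.
\item[(b)] Suppose that pools of sizes $p$ (left) and $q$ (right) have boundary $z$. Then $|q-p|\le2$. If $q=p+2$ then $z\ge0$, and if $p=q+2$ then $z\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:key}, $0<\mu^*(x,m)<1$ implies $y_m^*=x$. Suppose that $P=\{x:\mu^*(x,m)>0\}$ has at least two elements. Then $\min P<y_m^*<\max P$, so both endpoints send $m$ with limit probability one. If $y^*_{m'}\in[\min P,\max P]$ for some $m'\neq m$, then eventually $(y_m+y_{m'})/2$ lies strictly between the endpoints. One endpoint then weakly prefers $m'$, and so sends it at least as often as $m$. This is impossible.

All other limit actions thus lie outside $[\min P,\max P]$. Since the endpoints weakly prefer $y^*_m$ to them, the states strictly between the endpoints do so strictly. So $P$ consists of consecutive states, all of which send only $m$. Any state that belongs to no such set $P$ shares no message with another state, and is a pool by itself.

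(b) The two pools have means $z-p/2$ and $z+q/2$. Optimality for the states $z\pm1/2$ gives $|q-p|\le2$.

Next we estimate the actions. If the mean of a state's pool differs from that state, \eqref{eq:key} shows that its row of $\mu$ is within $O(\tau)$ of the limit. If the mean equals the state $x$, then $\mu(x,m)$ is exponentially small in $1/\tau$ whenever $y_m^*\ne x$. For a used message $m$, it follows that $\sum_x\mu(x,m)(x-y^*_m)=O(\tau)$. By \eqref{eq:y},
\[
y_m=y_m^*-\kappa\,y^*_m/s^*_m+o(\kappa)+O(\tau).
\]
Suppose that $q=p+2$ and $z<0$. Let $m$ and $m'$ be messages of the left and right pools. Then $y_m^*<0$, $s_m^*\le p$ and $s^*_{m'}=q$. For the state $x=z+1/2$ we obtain
\[
y_m+y_{m'}-2x\ge-\kappa z\Big(\frac1p+\frac1q\Big)+o(\kappa)-C\tau\ge-C\tau
\]
far enough along the sequence. Hence $Q(x,m)-Q(x,m')=(y_{m'}-y_m)(y_m+y_{m'}-2x)\ge-C\tau$. The ratio $\mu(x,m)/\mu(x,m')$ is then bounded away from zero, which contradicts $\mu^*(x,m')=1$. The other case is symmetric.
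\end{proof}

The second lemma supplies all of our examples.

\begin{lemma}\label{lem:sink}
Let $b\ge0$, and let $\eps\to0$ with $\tau=O(\eps^{3/2})$. Let $\mu^0$ be an interval policy. Suppose that either $\mu^0$ is pure, or exactly one state $x_0$ randomizes, uniformly over $L$ messages. Let $Q^0$ be the array of payoffs obtained from $\mu^0$ through \eqref{eq:y}. Assume that, for small $\eps$:
\begin{enumerate}
\item[(i)] in each state, the messages sent under $\mu^0$ have $Q^0$-values at least $c_1\eps$ above those of all other messages;
\item[(ii)] if $x_0$ randomizes, then with $y=x_0/(1+L\kappa)$,
\[
\lambda:=\frac{2(x_0+\beta-y)(x_0-y)}{\tau(1+L\kappa)}\le\frac12 .
\]
\end{enumerate}
Then, for every $\zeta>0$, $\mu^0$ is learnable within $\zeta$ once $\eps$ is small enough.
\end{lemma}

\begin{proof}
Call a quantity \emph{negligible} if it is $O(\tau^k)$ for every $k$. Our assumption on $\tau$ makes $e^{-c_1\eps/(2\tau)}$ negligible and gives $1/\eps=O(1/\tau)$. Consider the compact convex set of arrays that are within $c_1\eps/4$ of $Q^0$ in every entry, and whose columns for the $L$ messages of $x_0$ coincide. On this set $\mu(Q)-\mu^0$ is negligible. So is $u(Q)-Q^0$, because \eqref{eq:du} is $O(1/\eps)$. The map $u$ also preserves equality of columns. By Brouwer's theorem, the set contains a rest point.

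At this point the derivative of the softmax is negligible, except on the $L$ pairs $(x_0,m)$ over which $x_0$ randomizes. On those pairs it equals $B/(\tau L)$ up to a negligible error, where $B=I-\mathbf 1\mathbf 1^{\!\top}/L$. The weight $d$ takes a common value $d_0$ on them. Up to a negligible error, \eqref{eq:du} thus shows that $J$ is block triangular. Its diagonal blocks are $d_0(\lambda B-I)$ on these pairs and $-\operatorname{diag}(d)$ on the others. Only the second block is present if $\mu^0$ is pure.

Both blocks are symmetric, with eigenvalues at most $-\eps/(2K)$, and the off-diagonal block is $O(1/(\eps\tau))$. The resolvent of the triangular matrix is therefore bounded by a power of $1/\tau$ on the closed right half-plane. A negligible perturbation cannot create an eigenvalue there. Proposition~\ref{prop}(2) completes the proof.
\end{proof}

\noindent\textbf{Part (1) of the theorem.} Take a limit configuration with $\tau/\eps^2\to0$. Suppose that no state sends $m$ with limit probability one. By \eqref{eq:y} and \eqref{eq:key},
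\[
\kappa y_m=\sum_x\mu(x,m)(x-y_m)=O(\sqrt\tau),
\]
so $y_m^*=0$. A randomizing state $x$ is a pool by itself and sends only such messages, each with $y_m^*=x$. Hence only the state $0$ can randomize.

If no such message exists, the $K$ states send $K$ distinct messages. This is full revelation, which is a ladder policy. Otherwise some such message has limit action $0$. By Lemma~\ref{lem:structure}(a), no pool with two or more states then has $0$ in its convex hull. For odd $K$, the state $0$ is therefore a pool. For even $K$, the point $0$ is a boundary, and the states $\pm1/2$ must be within $1/2$ of their pools' means, so $n_1\le2$. The remaining ladder inequalities follow from Lemma~\ref{lem:structure}(b).

\medskip\noindent\textbf{Part (2).} Given a ladder, assign one message to each pool. For even $K$, leave the remaining messages unused. For odd $K$, let the state $0$ randomize uniformly over them and its own message. Either way the spare messages induce the action $0$, and (ii) holds with $\lambda=0$ when it applies.

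For pools of sizes $p,q$ with boundary $z$, equation \eqref{eq:y} gives actions $y,y'$ with
\begin{equation}\label{eq:mid}
\frac{y+y'}2=z+\frac{q-p}4-\frac{\kappa z}2\Big(\frac1p+\frac1q\Big)+O(\kappa^2).
\end{equation}
If $z>0$ and $-1\le q-p\le2$, this midpoint lies in $(z-1/2,z+1/2)$, at a distance of order at least $\kappa$ from both ends. Negative boundaries are symmetric. For even $K$, the state $1/2$ is at distance $O(\kappa)$ from its action if $n_1=1$, and at distance $1/2-\kappa/2+O(\kappa^2)$ if $n_1=2$. It therefore prefers its action to $0$ by a margin of order at least $\kappa$, and so does the state $-1/2$. Since the actions are ordered and preferences are single-peaked, (i) holds. Apply Lemma~\ref{lem:sink}. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

By Theorems~\ref{thm:conv} and~\ref{thm:ladder} and the continuity of $U$, parts (1) and (2) follow once we show that $\underline U_K$ is the least welfare of a ladder. By \eqref{eq:U}, we must maximize $\sum(n_i^3-n_i)$ on one side, subject to $\sum_{i\ge1}n_i=H:=\lfloor K/2\rfloor$.

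Consider positive integers with $n_i\le n_{i-1}+2$, and let $R_i=n_1+\dots+n_i$. Then
\begin{equation}\label{eq:inv}
(n_i+1)^2\le4R_i+3n_0+1 .
\end{equation}
Indeed, equality holds for $i=0$, and $(n_i+1)^2=(n_i-1)^2+4n_i\le(n_{i-1}+1)^2+4n_i$. In particular, $n_i\le\ell(R_i)$.

\medskip\noindent\textbf{The construction is a ladder.} We have $\ell(0)=n_0$, and $1\le\ell(R)\le R$ for $R\ge1$. If $p=\ell(R)$, then $(p-1)^2\le4(R-p)+3n_0+1$. Together with the monotonicity of $\ell$, this gives $p-2\le\ell(R-p)\le p$. Read outward from $n_0$, the constructed sizes therefore have increments in $\{0,1,2\}$.

\medskip\noindent\textbf{It is the worst ladder.} Sort the sizes on one side of any ladder in increasing order. The sorted sequence still satisfies $n_i\le n_{i-1}+2$. The reason is that the original sequence cannot reach a size $v>n_0+2$ without first taking a value in $\{v-2,v-1\}$.

Let $T(R)=R-\ell(R)$ for $R\ge1$, and $T(0)=0$. The map $T$ is nondecreasing, because $\ell(R+1)\le\ell(R)+1$ for $R\ge1$. By \eqref{eq:inv}, the sorted sequence satisfies $R_{i-1}\ge T(R_i)$. By induction, at least $T^j(H)$ states remain after its $j$ largest pools are removed. These pools therefore contain at most $p_1+\dots+p_j$ states. In other words, $(p_j)$ majorizes $(n_i)$, after padding with zeros. The sum of a convex function over the entries is at least as large for the majorizing sequence (Karamata's inequality). Since $n^3-n$ is convex on $[0,\infty)$, we get $\sum(n_i^3-n_i)\le\sum(p_j^3-p_j)$.

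\medskip\noindent\textbf{Part (3).} Inequality \eqref{eq:inv} is equivalent to $n_i^2-1\le2(R_i+R_{i-1})+3n_0-1$. Multiply by $n_i=R_i-R_{i-1}$ and sum:
\[
2\sum_i(n_i^3-n_i)\le4H^2+(6n_0-2)H=
\begin{cases}K^2-1,&K\text{ odd},\\ K^2-K,&K\text{ even}.\end{cases}
\]
Dividing by $K^3-K$ gives the two bounds. Equality holds exactly when all increments equal $2$. The sizes are then $3,5,\dots,2j-1$ or $2,4,\dots,2j$, which gives the stated values of $K$.

For general $H$, take the longest such sequence that fits. It covers $H-O(\sqrt H)$ states. Placing the remaining states next to the center as singletons yields a ladder. With this ladder on both sides, the loss is $(1-O(K^{-1/2}))/K$. \qed

\subsection{Proof of Theorem~\ref{thm:bias}}

\textbf{Part (1).} Take a limit configuration, and let $A_1<\dots<A_N$ be the distinct limit actions of used messages. Let \emph{cell} $i$ be the set of states that induce $A_i$ with positive probability. Write $\underline x_i\le\overline x_i$ for its endpoints and $w_i=\overline x_i-\underline x_i$ for its width. Let $n_i$ be its mass, that is, $K$ times the probability of $A_i$.

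States strictly between the endpoints induce $A_i$ with certainty, and $\underline x_{i+1}-\overline x_i\in\{0,1\}$. Hence $|n_i-w_i|\le1$, and $A_i$ is within $1/2$ of the midpoint of its cell. Optimality gives $\overline x_i+\beta\le(A_i+A_{i+1})/2\le\underline x_{i+1}+\beta$. Combining these facts gives $|w_{i+1}-w_i-4\beta|\le4$, and so
\begin{equation}\label{eq:growth}
|n_{i+1}-n_i-4\beta|\le6 .
\end{equation}

\begin{lemma}\label{lem:narrow}
Some cell has $w_i\le4\beta+6$.
\end{lemma}

\begin{proof}
Suppose not. Each $A_i$ is then more than $2\beta+5/2$ from both endpoints of its cell, so $A_{i+1}-A_i>5$. Also $N<K$.

We first show that every $y_m^*$ is one of the $A_i$. Let $A_i$ be nearest to $y^*_m$, and suppose $y_m^*>A_i$. If $i<N$, then
\[
2(\overline x_i+\beta)\ge A_i+A_{i+1}-2>A_i+y^*_m .
\]
If $i=N$, the outer inequality holds because $y^*_m\le\overline x_N$. Either way $\overline x_i$ strictly prefers $m$ to its own action, which is a contradiction. The case $y_m^*<A_i$ with $i>1$ is symmetric. If $y_m^*<A_1$, then $y_m^*\ge\underline x_1$ and $A_1>\underline x_1+2\beta$ show that $\underline x_1$ strictly prefers $m$.

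Next we show that messages with the same limit action $A_i$ have equal limit probabilities in each state. Along a subsequence, let $m^+$ and $m^-$ be those with the largest and smallest action before the limit, and let $(y_{m^+}-y_{m^-})/\tau\to\nu\in[0,\infty]$. Among these messages, the state $\overline x_i-1$ likes $m^+$ best and the state $\underline x_i+1$ likes $m^-$ best. Each of these states thus sends its favorite with positive limit probability. So both messages are used and have conditional mean $A_i$. Moreover,
\[
\log\frac{\mu(x,m^+)}{\mu(x,m^-)}=\frac{y_{m^+}-y_{m^-}}{\tau}\,\big(2x+2\beta-y_{m^+}-y_{m^-}\big).
\]
If $0<\nu<\infty$, the limiting likelihood ratio is strictly increasing on a common support with at least two points. The two means then differ. If $\nu=\infty$, then in the limit $m^-$ is sent only by states $x\le A_i-\beta$, so its mean is below $A_i$. Hence $\nu=0$, which proves the claim. In particular, all $K$ messages are used.

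We can now pass to the limit in \eqref{eq:trace}, whose left side must have a nonpositive limit. Fix a message with action $A_i$. The endpoints of its cell contribute nonnegative terms. The $q=w_i-1>4\beta+5$ interior states have a common weight $d\mu(1-\mu)$, and their mean is within $1/2$ of $A_i$. Summing over them,
\[
\sum_x(x+\beta-A_i)(x-A_i)\ge q\Big(\frac{q^2-1}{12}-\frac\beta2\Big)>0 .
\]
The common weight is positive if two or more messages share the action $A_i$. This happens for some $i$ because $N<K$. The limit is therefore positive, a contradiction.
\end{proof}

We use the following elementary fact. If positive numbers satisfy $v_1\le g$ and $v_i\le v_{i-1}+g$, then $\sum v_i^3\le g(\sum v_i)^2$. To see this, let $R_i=v_1+\dots+v_i$ and $v_0=0$. From $v_i(v_i-g)\le v_{i-1}(v_{i-1}+g)$ we get $v_i(v_i+g)\le2gR_i$ by induction. This is equivalent to $v_i^3\le g(R_i^2-R_{i-1}^2)$, which telescopes.

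Take $g=4\beta+7$. By Lemma~\ref{lem:narrow}, some cell has mass at most $g$. If $4\beta\ge6$, then \eqref{eq:growth} makes the masses nondecreasing, so $n_1\le g$ and $\sum n_i^3\le gK^2$. Otherwise $g\le13$, and applying the fact in both directions from that cell gives $\sum n_i^3\le26K^2$. In both cases $\sum n_i^3\le(4\beta+26)K^2$.

Represent $X$ as the rounding of a variable $T$ that is uniform on $[-K/2,K/2]$, in such a way that the actions $A_i$ correspond to consecutive intervals of lengths $n_i$. The mean conditional variance of $T$ given the interval is $v=\sum n_i^3/(12K)\le K^2/12$. Since $|X-T|\le1/2$, the receiver's expected loss is at most $(\sqrt v+1/2)^2\le v+K$. Dividing by $(K^2-1)/12$ gives
\[
1-U(\mu^*)\le\frac{(4\beta+38)K}{K^2-1}\le4b+\frac{38}{K-1}.
\]

\medskip\noindent\textbf{Part (2).} Now let $g$ and $N$ be as in the statement, so that $\beta=g/4$. Let the lowest state $x_0<0$ randomize uniformly over all messages not assigned to the other pools. At each boundary $z$, the midpoint of the two pool means is $z+g/4=z+\beta$. Every state thus strictly prefers its own pool's mean to the others. The policy is therefore an equilibrium without exploration, and condition (i) of Lemma~\ref{lem:sink} holds. For small $\eps$, we have $x_0<x_0/(1+L\kappa)<x_0+\beta$. Hence $\lambda<0$, and (ii) holds as well.

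The sizes $n_i=1+(i-1)g$ and their partial sums $R_i$ satisfy $n_i^2-1=g(R_i+R_{i-1}-1)$. Hence $\sum(n_i^3-n_i)=gK(K-1)$. By \eqref{eq:U}, the loss is $g/(K+1)=4b(K-1)/(K+1)$. \qed

\subsection{Proof of Theorem~\ref{thm:warm}}

In estimates involving powers of $K$, the implied constants are now absolute.

\medskip\noindent\textbf{Part (1).} Every limit configuration has a pool of size at most $2$. Otherwise all pools have size at least $3$, and some message is unused. By Lemma~\ref{lem:structure}(a), its limit action lies in a gap between pools. It is then within $1/2$ of an endpoint of a pool. That endpoint is at distance at least $1$ from its own action, which contradicts optimality.

Let $x_0$ be the mean of a pool of size at most $2$. By symmetry, assume $x_0=-sK/2$ with $s\in[0,1]$. If adjacent pools have sizes $p$ and $q\le p+g$, then $q^2-p^2\le g(p+q)$, which is $2g$ times the distance between their means. By Lemma~\ref{lem:structure}(b), we may always take $g=2$, so all sizes are $O(\sqrt K)$. When moving right across a negative boundary, we may take $g=1$. A pool with mean $x$ therefore has squared size at most $\psi(x)+O(\sqrt K)$, where
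\[
\psi(x)=\begin{cases}4(x_0-x),&x\le x_0,\\ 2(x-x_0),&x_0\le x\le0,\\ 4x-2x_0,&x\ge0.\end{cases}
\]
The function $\psi$ is $4$-Lipschitz. Multiplying by pool sizes and summing gives
\[
\sum_P|P|^3\le\int_{-K/2}^{K/2}\psi(x)\,dx+O(K^{3/2})=\frac{K^2}4\,(4-2s+3s^2)+O(K^{3/2}).
\]
Since $4-2s+3s^2\le5$ on $[0,1]$, the claim follows from \eqref{eq:U} and the continuity of $U$.

\medskip\noindent\textbf{Part (2).} Let $k$ be the least integer with $k(k+1)>K$, so that $k=\sqrt K+O(1)$. Starting from the lowest state, form pools of sizes $1,2,\dots,k$. These cover more than half of the states. Continue with sizes $k+2,k+4,\dots$ for as long as they fit. The last size is $\sqrt{3K}+O(1)$, so for large $K$ fewer than $2k$ states are left over. Split their number into at most two parts, each at most $k$. For each part, insert a pool of that size immediately to the right of a pool of the same size.

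From left to right, sizes now rise by $0$, $1$ or $2$, and they rise by $2$ only at positive boundaries. Let the lowest state randomize uniformly over all messages not assigned to other pools. At boundaries where sizes differ by at most one, preferences are strict even without exploration. At the others, \eqref{eq:mid} gives a margin of order $\kappa$. So condition (i) of Lemma~\ref{lem:sink} holds. Condition (ii) holds because, for fixed $K$, $\lambda=O(\eps^2/\tau)=O(\sqrt\eps)$. Finally,
\[
\sum_P|P|^3=\frac{k^4}4+\frac{(3K)^2-k^4}{8}+O(K^{3/2})=\frac{5K^2}4+O(K^{3/2}),
\]
and \eqref{eq:U} gives the stated welfare. \qed

\end{document}
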